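\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Op}{\mathcal O}
\newcommand{\Rd}{\mathcal R}
\newcommand{\Gp}{\mathcal G}
\newcommand{\sub}{\subseteq}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}
\title{Complete regularity and the exact strength of Urysohn's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The usual proofs of Urysohn's lemma, and of the complete regularity of compact regular locales, use dependent choice. Strongly regular locales were introduced to avoid this use of choice. In this article we determine how much choice is actually involved. Over ZF, Urysohn's lemma, the Tietze extension theorem, and the complete regularity of compact regular locales, of strongly regular locales, and of uniform spaces are each equivalent to the principle of Dependent Multiple Choice (DMC). In particular Urysohn's lemma implies Tietze's theorem, which answers a 1998 question of Howard, Keremedis, Rubin and Rubin. The complete regularity of compact Hausdorff \emph{spaces} is then shown to be strictly weaker: it holds in a model of ZF in which even Countable Multiple Choice fails. Under the Prime Ideal Theorem it is again equivalent to DMC, and so it fails in the basic Cohen model.
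\end{abstract}

\keywords{Urysohn's lemma, Tietze extension theorem, locales, strong regularity, dependent multiple choice, symmetric extensions.}
\subjclass{03E25, 06D22, 54D15, 54A35, 03E35}

\maketitle

\section*{Introduction}
Much of general topology can be freed from the axiom of choice by replacing spaces with locales \cite{J82}. The construction of real-valued functions is a notable exception. Urysohn's argument interpolates open sets infinitely often, each time between sets obtained earlier, and so it uses Dependent Choice (DC) for locales just as it does for spaces.

Choice-free locale theory has therefore developed along two parallel lines. Banaschewski and Mulvey \cite{BM80} construct both a compact regular and a compact completely regular reflection. Banaschewski and Pultr \cite{BP} introduce strong regularity as a substitute for complete regularity. Curi \cite{Cu}, whose article is the starting point of this one, makes strong regularity available in constructive set theory, and points out that a compact regular locale need not embed in a Tychonoff cube, which blocks his construction of the first reflection. Behind all this work lies one question: exactly which principle makes the two lines coincide?

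For spaces, this is the old question of the strength of Urysohn's lemma. L\"auchli \cite{La} showed that the lemma needs some choice. Further counterexamples appear in \cite{Br,GT}, and Tachtsis \cite{Ta} showed that countable choice does not suffice. In the other direction, it has been known since Blass's article \cite{Bl} that DC may be weakened to Dependent Multiple Choice (DMC), in which finitely many alternatives are kept at each step. Howard, Keremedis, Rubin and Rubin \cite{HKRR} derived Countable Multiple Choice (CMC) from Tietze's extension theorem. They also showed that an individual space may satisfy Urysohn's lemma but not Tietze's theorem, and asked whether the lemma, asserted for all normal spaces, implies the theorem. This question is recorded as open in \cite[Remark 2.3]{KW}. To my knowledge, neither statement has been identified with a choice principle.

The main result of this article, Theorem \ref{main}, answers these questions over ZF. \emph{Urysohn's lemma, Tietze's theorem, and the complete regularity of all compact regular locales, of all strongly regular locales, and of all uniform spaces are each equivalent to DMC.} By a theorem of Fossy and Morillon \cite{FM}, they are therefore also equivalent to the Baire category theorem for compact Hausdorff spaces.

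The consequences of DMC are known or routine, and are proved in Section \ref{locales} for completeness. The converse applies Urysohn's lemma twice. In Section \ref{cmc}, a space obtained by attaching isolated points to the unit interval yields CMC. Reading off a finite choice from a function that separates two points is in the spirit of \cite{HKRR}; the point here is that a single Urysohn function is forced to separate infinitely many pairs. In Section \ref{dmc}, a uniformity modelled on binary expansions is placed on the finite subsets of a tree. Every non-constant continuous function on the resulting space yields the instance of DMC for that tree, and CMC makes the space normal.

Section \ref{spaces} contains a second result, which shows that locales and spaces differ here. \emph{There is a model of ZF in which all compact Hausdorff spaces satisfy Urysohn's lemma and Tietze's theorem, while CMC fails.} So in this case the point-free theorem needs strictly more choice than its point-set counterpart. Section \ref{open} presents two open questions. No knowledge of forcing is needed before the Appendix, where the required properties of the model are verified.

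\section{Multiple choice principles}\label{choice}
We work in ZF, with classical logic. Compactness refers to open covers, and normal spaces are not assumed to be $T_1$. We use freely that finitely many choices can always be made, that $[0,1]$ and finite products of compact spaces are compact, and that compact Hausdorff spaces are normal. The principles to be considered are the following.
\medskip

\noindent CMC: for every sequence $(S_n)_{n\in\omega}$ of non-empty sets there is a sequence of non-empty finite sets $F_n\sub S_n$.
\smallskip

\noindent DMC: if $R$ is a relation on a non-empty set $A$ with $(\forall a\in A)(\exists b\in A)\,aRb$, then there is a sequence of non-empty finite sets $F_n\sub A$ with $(\forall a\in F_n)(\exists b\in F_{n+1})\,aRb$ for all $n$.
\medskip

A \emph{tree} is a non-empty set $T$ of non-empty finite sequences, closed under non-empty initial segments and ordered by extension. The length of a node $t$ is $|t|$, and its \emph{children} are its extensions in $T$ of length $|t|+1$. A \emph{level} consists of the nodes of a given length. A tree is \emph{pruned} if every node has a child.

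\begin{lem}\label{trees}
The following are equivalent.
\begin{itemize}
\item[$i.$] DMC.
\item[$ii.$] Every pruned tree has a pruned subtree with finite levels.
\item[$iii.$] If every node of a tree $T$ has infinitely many children, there is a sequence $(S_m)$ of finite subsets of $T$ whose union is non-empty and has no maximal element.
\end{itemize}
\end{lem}

\begin{proof}
$i\Rightarrow ii$. Apply DMC to the child relation, obtaining $(F_n)$, and fix $t\in F_0$. Let $G_0=\{t\}$, and let $G_{n+1}$ consist of the members of $F_{n+1}$ that are children of members of $G_n$. The sets $G_n$ and the initial segments of $t$ make up the required subtree.

$ii\Rightarrow iii$. Take the levels of the subtree.

$iii\Rightarrow i$. Given $(A,R)$, let $T$ consist of the sequences $((a_1,m_1),\dots,(a_n,m_n))$ in $A\times\omega$ with $n\geq 1$ and $a_iRa_{i+1}$ for $i<n$. Take $(S_m)$ as in $iii$, and let $T_m$ be the finite set of nodes lying at or below a member of $S_0\cup\dots\cup S_m$. Every node in $\bigcup_mT_m$ has a child in $\bigcup_mT_m$. Let $G_0$ consist of one such node. Given $G_n$, take the least $m$ such that every member of $G_n$ has a child in $T_m$, and let $G_{n+1}$ be the set of all those children. The $A$-coordinates of the last entries of the members of $G_n$ form the required set $F_n$.
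\end{proof}

Applying $ii$ to the tree of finite choice sequences shows that DMC implies CMC.

The next lemma is a standard fact about set systems. A \emph{transversal} of a family $\mathcal V$ of subsets of $S$ is a subset of $S$ meeting every member of $\mathcal V$.

\begin{lem}\label{transversal}
Let $\mathcal V$ be a non-empty family of finite subsets of $S$ that has a finite transversal. Then the union $\tau(\mathcal V)$ of its transversals of least cardinality is finite and non-empty.
\end{lem}

\begin{proof}
Let $m\geq1$ be the least cardinality. We show by induction on $j\leq m$ that there is a finite family of $j$-element sets such that every transversal of size $m$ contains one of them. For $j=0$ take $\{\emptyset\}$. If $j<m$, a member $u$ of the family is not a transversal, so it is disjoint from some $v\in\mathcal V$. Replace $u$ by the sets $u\cup\{s\}$ with $s\in v$. The case $j=m$ shows that there are only finitely many transversals of size $m$.
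\end{proof}

\section{Locales without choice}\label{locales}
We refer to \cite{J82} for frames and locales, and write $\Op(X)$ for the frame of open subsets of a space $X$. In a frame, $a\prec b$ means $a^*\vee b=1$, where $a^*$ is the pseudocomplement of $a$. In $\Op(X)$ it means $\overline a\sub b$. The relation $\prec$ is transitive, is compatible with finite meets and joins, and is preserved by frame homomorphisms. Its largest interpolative subrelation is denoted by $\prec_0$.

Let $\mathbb D_n=\{j2^{-n}:0\leq j\leq 2^n\}$ and $\mathbb D=\bigcup_n\mathbb D_n$. A \emph{scale} from $a$ to $b$ in a frame $L$ is a map $s:\mathbb D\to L$ with $s(0)=a$, $s(1)=b$, and $s(p)\prec s(q)$ for $p<q$. We write $a\prec\!\prec b$ if there is one. Indexing by all rationals in $[0,1]$ gives the same relation, as the two index sets are order isomorphic. A scale in $\Op(X)$ determines the continuous function
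$$x\mapsto\inf\big(\{q:x\in s(q)\}\cup\{1\}\big),$$
which is $0$ on $s(0)$ and $1$ outside $s(1)$. A locale is \emph{regular}, \emph{strongly regular}, or \emph{completely regular} if each $b$ is the join of the elements $a$ with $a\prec b$, $a\prec_0b$, or $a\prec\!\prec b$, respectively. In a compact regular locale $\prec$ interpolates, so such a locale is strongly regular \cite{BP}.

A \emph{strong inclusion} on $L$ is an interpolative relation $\lhd$ contained in $\prec$ that is a bounded sublattice of $L\times L$, such that $a'\leq a\lhd b\leq b'$ implies $a'\lhd b'$, and $a\lhd b$ implies $b^*\lhd a^*$. It is \emph{compatible} if $b=\bigvee{\Downarrow}b$ for every $b$, where ${\Downarrow}b=\{a:a\lhd b\}$. An ideal is \emph{round} if each of its elements is $\lhd$-below one of its elements. We shall use the following choice-free result of Banaschewski \cite{B90}, in the form given in \cite[Section 4]{Cu}, which does not assume compatibility.

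\begin{lem}\label{round}
The round ideals for a strong inclusion $\lhd$ on $L$ form a compact regular frame $\Rd(L,\lhd)$, in which ${\Downarrow}a\prec{\Downarrow}b$ whenever $a\lhd b$. The frame homomorphism $J\mapsto\bigvee J$ defines a dense locale map $L\to\Rd(L,\lhd)$, which is an embedding if $\lhd$ is compatible.
\end{lem}

Two examples will be needed. If $X$ is normal, then $\prec$ is a strong inclusion on $\Op(X)$. If $X$ is a uniform space, defined by entourages, put $U\lhd V$ when $E[U]\sub V$ for some entourage $E$. This is a compatible strong inclusion on $\Op(X)$, and in particular $X$ is regular. No choice is involved: for instance, if $D$ is a symmetric entourage with $D^3\sub E$, then the interior of $D^2[U]$ interpolates, and $D[V^*]\sub U^*$.

\emph{Urysohn's lemma} states that for disjoint closed subsets $A,B$ of a normal space $X$ there is a continuous $f:X\to[0,1]$ that is $0$ on $A$ and $1$ on $B$. \emph{Tietze's theorem} states that every continuous real function on a closed subset of a normal space extends continuously to the whole space.

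\begin{lem}\label{scale}
Assume DMC. In every frame, $a\prec_0b$ implies $a\prec\!\prec b$.
\end{lem}

\begin{proof}
Consider the sequences $(c_0,\dots,c_n)$ of maps $c_i:\mathbb D_i\to L$, each extending the previous one, such that $c_0(0)=a$, $c_0(1)=b$, and consecutive values of each $c_i$ are related by $\prec_0$. They form a pruned tree. Take a pruned subtree with finite levels, and let $C_i$ be the set of maps with domain $\mathbb D_i$ occurring in it. Each $C_i$ is finite and non-empty, and restriction maps $C_{i+1}$ onto $C_i$. Hence $s(q)=\bigwedge_{c\in C_i}c(q)$ is the same for all $i$ with $q\in\mathbb D_i$. This defines a scale from $a$ to $b$.
\end{proof}

\begin{lem}\label{localetospace}
If every compact regular locale is completely regular, then Urysohn's lemma holds.
\end{lem}

\begin{proof}
In a compact completely regular frame, $a\prec b$ implies $a\prec\!\prec b$. Indeed, compactness gives $c_1,\dots,c_n\prec\!\prec b$ with $n\geq 1$ and $a^*\vee\bigvee_ic_i=1$, so that $a\leq\bigvee_ic_i$. Take the pointwise join of scales from the $c_i$ to $b$, and change its value at $0$ to $a$.

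Now let $A,B$ be disjoint closed subsets of a normal space $X$. Take open sets with $A\sub U'\prec U\prec V=X\setminus B$. By Lemma \ref{round} and the hypothesis, there is a scale from ${\Downarrow}U$ to ${\Downarrow}V$ in $\Rd(\Op(X),\prec)$. Taking unions gives a scale $s$ in $\Op(X)$ with $A\sub s(0)$ and $s(1)\sub V$.
\end{proof}

\begin{lem}\label{tietze}
Urysohn's lemma and CMC together imply Tietze's theorem.
\end{lem}

\begin{proof}
Let $A$ be closed in a normal space $X$, and let $h:A\to[0,1]$ be continuous. For fixed $n$ and $1\leq j\leq2^n$, take a Urysohn function that is $0$ on $\{h\leq(j-1)2^{-n}\}$ and $1$ on $\{h\geq j2^{-n}\}$. The average $g$ of these functions satisfies $|g-h|\leq2^{-n}$ on $A$. By CMC, followed by averaging, there is a sequence of continuous functions $g_n$ on $X$ with $|g_n-h|\leq2^{-n}$ on $A$. Put
$$f_0=g_0,\qquad f_{n+1}=\max\big(f_n-2^{1-n},\ \min(g_{n+1},\,f_n+2^{1-n})\big).$$
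By induction $f_n=g_n$ on $A$, and $(f_n)$ converges uniformly to an extension of $h$.

An arbitrary real function on $A$ may be regarded as taking values in $(-1,1)$. Extend it to $f:X\to[-1,1]$, and multiply $f$ by a Urysohn function that is $1$ on $A$ and $0$ on $\{|f|=1\}$.
\end{proof}

\section{Urysohn's lemma and countable multiple choice}\label{cmc}
A function on $[0,1]$ with $f(0)\neq f(1)$ separates the endpoints of some dyadic interval of each length $2^{-n}$. We attach isolated points to each such interval, so that separating its endpoints requires choosing a finite subset of a prescribed set.

Let $(S_n)$ be a sequence of infinite sets. For each interval $I=[j2^{-n},(j+1)2^{-n}]$ with $0\leq j<2^n$, let $D_I$ be the set of pairs $(I,x)$ with $x$ a non-empty finite subset of $S_n$. Throughout this section, $I$ ranges over these intervals. For finite $u\sub S_n$ put
$$D_I^-(u)=\{(I,x)\in D_I:x\cap u=\emptyset\},\qquad D_I^+(u)=\{(I,x)\in D_I:u\sub x\}.$$
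Then $D_I^\pm(u\cup v)=D_I^\pm(u)\cap D_I^\pm(v)$, and
\begin{equation}\label{cross}
D_I^-(u)\cap D_I^+(v)=\emptyset\iff u\cap v\neq\emptyset.
\end{equation}
For the implication from left to right, note that if $u\cap v=\emptyset$ and $s\in S_n\setminus u$, then $(I,v\cup\{s\})$ lies in both sets.

Let $Y$ be the disjoint union of $[0,1]$ and all the $D_I$. Declare $O\sub Y$ open if the following hold for every $y\in O\cap[0,1]$:
\begin{itemize}
\item[(a)] there is $\varepsilon>0$ such that $O$ contains $(y-\varepsilon,y+\varepsilon)\cap[0,1]$ and every $D_I$ with $I\sub(y-\varepsilon,y+\varepsilon)$;
\item[(b)] for each $I$ with left endpoint $y$, the set $O$ contains some $D_I^-(u)$, and for each $I$ with right endpoint $y$, it contains some $D_I^+(u)$.
\end{itemize}
This is a topology, in which all points outside $[0,1]$ are isolated.

\begin{lem}\label{Ynormal}
$Y$ is a normal Hausdorff space.
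\end{lem}

\begin{proof}
Points of $[0,1]$ are clearly closed. The complement of a point $(I,x)$ satisfies (a) with $\varepsilon$ less than half the length of $I$. It satisfies (b) because $(I,x)$ lies neither in $D_I^-(x)$ nor in $D_I^+(\{s\})$ for $s\notin x$. So $Y$ is $T_1$, and it remains to prove normality.

Let $A,B$ be disjoint closed sets. By (a), their traces on $[0,1]$ are closed in the usual topology. So there are $\delta>0$ and open subsets $U_0,V_0$ of the usual space $[0,1]$, containing the respective traces, such that $|y-z|\geq\delta$ for all $y\in U_0$ and $z\in V_0$. Call $I$ \emph{exceptional} if it meets both $U_0$ and $V_0$. An exceptional interval has length at least $\delta$, so there are finitely many. For each exceptional $I$, of length $2^{-n}$, choose $s_I\in S_n$. Let $U_1$ be the union of $U_0$ and the following sets:
\begin{itemize}
\item $D_I$, for each $I$ meeting $U_0$ but not $V_0$;
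\item $D_I^-(\{s_I\})$, for each exceptional $I$ with left endpoint in $U_0$;
\item $D_I^+(\{s_I\})$, for each exceptional $I$ with right endpoint in $U_0$.
\end{itemize}
Define $V_1$ in the same way, exchanging $U_0$ and $V_0$. Both sets satisfy (a) and (b), and they are disjoint by \eqref{cross}. The sets $(U_1\setminus B)\cup A$ and $(V_1\setminus A)\cup B$ are then disjoint as well. They are open, since the points of $A$ outside $U_1$ and the points of $B$ outside $V_1$ are isolated.
\end{proof}

\begin{prop}\label{getcmc}
Suppose that any two distinct points of a normal Hausdorff space are separated by a continuous real function. Then CMC holds.
\end{prop}

\begin{proof}
Let $(S_n)$ be a sequence of non-empty sets. Replacing $S_n$ by $S_n\times\omega$, we may assume that each is infinite. Form $Y$, and fix a continuous $f:Y\to\mathbb R$ with $f(0)\neq f(1)$.

Given $n$, let $I=[l,r]$ be the leftmost dyadic interval of length $2^{-n}$ with $f(l)\neq f(r)$. Let $O^-$ be the set of $y\in Y$ such that $f(y)$ is strictly closer to $f(l)$ than to $f(r)$, and define $O^+$ symmetrically. These are disjoint open neighbourhoods of $l$ and $r$. By (b), the family
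$$\mathcal V_n=\{v\sub S_n: v\text{ is finite and }D_I^+(v)\sub O^+\}$$
is non-empty, and $D_I^-(u)\sub O^-$ for some finite $u$. By \eqref{cross}, $u$ is a transversal of $\mathcal V_n$. The sequence $(\mathcal V_n)$ has been defined explicitly from $f$. By Lemma \ref{transversal}, $(\tau(\mathcal V_n))_n$ is a sequence of non-empty finite subsets of the sets $S_n$.
\end{proof}

\section{Complete regularity and dependent multiple choice}\label{dmc}
Let $T$ be a tree in which every node has infinitely many children, and let $X_T$ be the set of finite subsets of $T$. An element $x\in X_T$ assigns a binary digit to each node. Reading these digits along the path to $t$ gives the integer
$$n_t(x)=\sum_{s\leq t,\ s\in x}2^{|t|-|s|}.$$
For $t\in T$ and finite $K\sub T$ put
$$E_t=\{(x,y)\in X_T\times X_T:|n_t(x)-n_t(y)|\leq1\},\qquad E_K=\bigcap_{t\in K}E_t.$$
These relations are reflexive and symmetric. If $t'$ is a child of $t$, then $n_{t'}(x)-2n_t(x)\in\{0,1\}$. Hence $|n_{t'}(x)-n_{t'}(z)|\leq2$ implies $2|n_t(x)-n_t(z)|\leq3$, and therefore
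$$E_{t'}\circ E_{t'}\sub E_t.$$
So the sets $E_K$ form a base for a uniformity, and we give $X_T$ the uniform topology. It is Hausdorff. Indeed, if $t$ belongs to exactly one of $x$ and $y$, then $n_t(x)\neq n_t(y)$, and $(x,y)\notin E_{t'}$ for any child $t'$ of $t$ outside $x\cup y$.

Since $n_t(x)$ depends on finitely many digits of $x$, this topology is coarser than the product topology inherited from $2^T$. The set
$$P_m=\{x\in X_T:|x|\leq m\}$$
is compact in the product topology, and hence in both. To see this, let $T\cup\{\infty\}$ be the one-point compactification of the discrete space $T$. Then $P_m$ is the image of $(T\cup\{\infty\})^m$ under the continuous map $(t_1,\dots,t_m)\mapsto\{t_1,\dots,t_m\}\cap T$.

The next proposition rests on the binary identity $0.1000\ldots=0.0111\ldots$, which forces a continuous function that depends on one digit to depend on a later one.

\begin{prop}\label{digits}
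If there is a non-constant continuous $f:X_T\to\mathbb R$, then there is a sequence of finite subsets of $T$ whose union is non-empty and has no maximal element.
\end{prop}

\begin{proof}
Put
$$S_m=\{t\in T:(\exists x\in P_m)\ |f(x\cup\{t\})-f(x)|>2^{-m}\},\qquad S=\bigcup_mS_m.$$
We first show that $S_m$ is finite. Consider the sets $\{y\in P_{m+1}:y\cap K=z\}$, with $K\sub T$ finite and $z\sub K$, on which $f$ varies by at most $2^{-m}$. Since $f$ is continuous for the product topology, they form an open cover of $P_{m+1}$ in that topology. Take a finite subcover, and let $K^*$ be the union of the corresponding sets $K$. If $t\notin K^*$ and $x\in P_m$, then $x$ and $x\cup\{t\}$ lie in a common member of the subcover. Thus $S_m\sub K^*$.

A node $t$ lies outside $S$ exactly when $f(x\cup\{t\})=f(x)$ for all $x\in X_T$. So adding or removing finitely many nodes outside $S$ never changes the value of $f$. As $f$ is not constant, $S\neq\emptyset$.

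Finally, suppose that no proper extension of $t$ belongs to $S$. We show that $t\notin S$, that is, $f(x\cup\{t\})=f(x)$ for all $x$. We may assume that $t\notin x$. Removing the proper extensions of $t$ from $x$ changes neither value, so we may also assume that $x$ contains none. For finite $K\sub T$ let
$$y_K=x\cup\{s\in T:t<s\leq u\text{ for some }u\in K\}.$$
Then $y_K$ is finite and $f(y_K)=f(x)$. Let $u\in K$. If $u\not\geq t$, then $n_u(y_K)=n_u(x)=n_u(x\cup\{t\})$. If $u\geq t$ and $j=|u|-|t|$, then
$$n_u(x\cup\{t\})=n_u(x)+2^j,\qquad n_u(y_K)=n_u(x)+2^j-1.$$
Hence $(x\cup\{t\},y_K)\in E_K$. Every neighbourhood of $x\cup\{t\}$ thus contains a point where $f$ takes the value $f(x)$. By continuity, $f(x\cup\{t\})=f(x)$.
\end{proof}

To apply Urysohn's lemma to $X_T$ we need normality. Tychonoff's classical argument for regular Lindel\"of spaces provides it, at the cost of CMC.

\begin{lem}\label{Xnormal}
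CMC implies that $X_T$ is normal.
\end{lem}

\begin{proof}
Let $A,B$ be disjoint closed sets. For each $m$, consider the pairs $(U,V)$ of open sets with
$$A\cap P_m\sub U,\qquad \overline U\cap B=\emptyset,\qquad B\cap P_m\sub V,\qquad \overline V\cap A=\emptyset.$$
Such pairs exist, since $X_T$ is regular and $P_m$ is compact. They are closed under coordinatewise intersection of two pairs. So CMC yields a sequence $(U_m,V_m)$ with one such pair for each $m$. The open sets
$$\bigcup_m\Big(U_m\setminus\bigcup_{j\leq m}\overline{V_j}\Big)\qquad\text{and}\qquad\bigcup_m\Big(V_m\setminus\bigcup_{j\leq m}\overline{U_j}\Big)$$
are disjoint, and contain $A$ and $B$ respectively.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
The following are equivalent in ZF.
\begin{enumerate}
\item DMC.
\item Every strongly regular locale is completely regular.
\item Every compact regular locale is completely regular.
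\item Urysohn's lemma.
\item Any two distinct points of a normal Hausdorff space are separated by a continuous real function.
\item Tietze's extension theorem.
\item Every uniform space is completely regular.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{scale} gives $(1)\Rightarrow(2)$. Compact regular locales are strongly regular, so $(2)\Rightarrow(3)$. Lemma \ref{localetospace} is $(3)\Rightarrow(4)$, and $(4)\Rightarrow(5)$ is immediate.

Assume (5). By Proposition \ref{getcmc}, CMC holds. Let $T$ be a tree in which every node has infinitely many children. By Lemma \ref{Xnormal}, $X_T$ is a normal Hausdorff space. A second application of (5) gives a non-constant continuous real function on $X_T$. By Proposition \ref{digits}, condition $iii$ of Lemma \ref{trees} holds, and (1) follows.

Thus (1)--(5) are equivalent. They imply CMC, and hence (6) by Lemma \ref{tietze}. Clearly (6) implies (5).

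In a uniform space, the compatible strong inclusion $\lhd$ of Section \ref{locales} is contained in $\prec_0$. So Lemma \ref{scale} gives $(1)\Rightarrow(7)$. Conversely, (7) gives a non-constant continuous real function on each $X_T$, and (1) follows as before.
\end{proof}

A compact regular locale is its own compact regular reflection. So the compact regular and the compact completely regular reflections agree on all locales if and only if DMC holds. Also, countable choice makes a pruned tree with finite levels countable, and so provides a branch through it. In the presence of countable choice, Urysohn's lemma is therefore equivalent to DC. This strengthens the result of \cite{Ta}: the lemma fails in \emph{every} model of countable choice without DC.

When complete regularity fails, it fails in an extreme form.

\begin{cor}\label{constant}
If DMC fails, there is a compact regular locale with infinitely many points on which every continuous map to the real line is constant.
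\end{cor}

\begin{proof}
By Lemma \ref{trees} and Proposition \ref{digits}, there is a tree $T$ such that every continuous real function on $X_T$ is constant. Let $\lhd$ be the strong inclusion given by its uniformity, and let $K=\Rd(\Op(X_T),\lhd)$. By Lemma \ref{round}, $K$ is compact regular and contains the infinite Hausdorff space $X_T$ as a dense sublocale. A map $K\to\mathbb R$ restricts to a continuous function on $X_T$, since $\mathbb R$ is sober. It therefore agrees with a constant map on $X_T$. Maps into a regular locale that agree on a dense sublocale are equal.
\end{proof}

The Prime Ideal Theorem implies that compact regular locales are spatial \cite{B85,J82}, so that they are the locales of compact Hausdorff spaces. It holds in the basic Cohen model \cite{HL}. That model contains an infinite set of reals with no countably infinite subset, so CMC, and hence DMC, fail there. We obtain the following.

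\begin{cor}\label{pit}
Under the Prime Ideal Theorem, DMC holds if and only if every compact Hausdorff space is completely regular. In the basic Cohen model there is an infinite compact Hausdorff space on which every continuous real function is constant.
\end{cor}

\section{Compact Hausdorff spaces}\label{spaces}
We now show that the Prime Ideal Theorem cannot be omitted from Corollary \ref{pit}. The model is a forcing version of the familiar permutation models whose atoms form a vector space, which go back to \cite{La}. Its relevant properties are collected in the next lemma, proved in the Appendix.

For a vector space $W$ over the two-element field and a finite subspace $F$, let $\Ind_k(F)$ be the set of $k$-tuples of vectors that are linearly independent modulo $F$. The span of a tuple $d$ is $\spn d$, and tuples are added coordinatewise. Informally, each vector in the model is itself a set of generic objects. The class $N(F,I)$ consists of the sets that depend only on the vectors in $F$ and on countably many members of the vectors in $I$.

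\begin{lem}\label{model}
Let $M$ be a countable transitive model of ZFC. There are a generic extension $M[G]$, a transitive model $N$ of ZF with $M\sub N\sub M[G]$, an infinite vector space $W\in N$ over the two-element field, and classes $N(F,I)\sub N$, indexed by the finite subspaces $F\sub W$ and the subsets $I\sub F$, with the following properties. We write $N(F)$ for $N(F,F)$.
\begin{itemize}
\item[(N1)] The classes increase with $F$ and $I$, and their union is $N$. The class $N(F,I)$ contains the vector space $W$, the elements of $F$, and every set definable in $N$ from members of $N(F,I)$.
\item[(N2)] Every $\omega$-sequence in $M[G]$ of members of $N(F)$ belongs to $N(F)$.
\item[(N3)] A subset of $W^k$ belonging to $N(F)$ contains all or none of $\Ind_k(F)$.
\item[(N4)] If $Z\in N(E)$, then the function $F\mapsto Z\cap N(F)$ belongs to $N(E)$.
\item[(N5)] If $d\in\Ind_k(E)$ and $x\in N(E+\spn d,E)$, then there is a function $h\in N(E)$ with domain $\Ind_k(E)$ and $h(d)=x$.
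\item[(N6)] If $Y\in N(F,I)$ and $Z\in N(F,J)$ are disjoint, then they have disjoint supersets in $N(F,I\cap J)$.
\end{itemize}
\end{lem}

Work in $N$. Let $X$ be a compact Hausdorff space, and let $E$ be a finite subspace such that $X$, with its topology, lies in $N(E)$. Our aim is to show that disjoint closed sets in $N(E)$ can be separated without leaving $N(E)$. Urysohn's construction can then be completed by (N2).

For a closed set $A\in N(E)$ and a finite subspace $F\supseteq E$, let $A_F$ be the intersection of the closed neighbourhoods of $A$ that belong to $N(F)$. These neighbourhoods include $X$ and are closed under finite intersections. The function $F\mapsto A_F$ is decreasing, and belongs to $N(E)$ by (N4).

\begin{lem}\label{key}
Let $A\in N(E)$ be closed and $k\geq1$. Let $(C_d)_{d\in\Ind_k(E)}$ be a family of closed sets, belonging to $N(E)$, such that $A_{E+\spn d}\cap C_d=\emptyset$ for all $d$. Then there are a finite subspace $H\supseteq E$ and a closed neighbourhood $Q\in N(H)$ of $A$ such that
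$$Q\cap\bigcap_{d\in H^k}C_{d+e}=\emptyset\qquad\text{for every }e\in\Ind_k(H).$$
\end{lem}

\begin{proof}
Fix $e\in\Ind_k(E)$. For each subspace $L$ of dimension $2k$ with $L\cap(E+\spn e)=0$, put
$$K_L=\bigcup_d\big(A_{E+\spn d}\cap C_{d+e}\big),$$
where $d$ ranges over the linearly independent $k$-tuples in $L$. The union is finite, so $K_L$ is closed.

We claim that $\bigcap_LK_L=\emptyset$. Given $x\in X$, take a finite subspace $F\supseteq E+\spn e$ with $x\in N(F)$, and take $L$ with $L\cap F=0$. For an independent $k$-tuple $d$ in $L$, both $d$ and $d+e$ belong to $\Ind_k(F)$. If $x\in A_{E+\spn d}$, then $x\in A_{E+\spn{d+e}}$ by (N3), and so $x\notin C_{d+e}$. Thus $x\notin K_L$.

By compactness, $K_{L_1}\cap\dots\cap K_{L_r}=\emptyset$ for some $L_1,\dots,L_r$. Let $H\supseteq E$ be a complement of $\spn e$ in $E+\spn e+L_1+\dots+L_r$. It has codimension $k$ in that space, so each $L_i\cap H$ contains an independent $k$-tuple $d_i$. Since $A_H\sub A_{E+\spn{d_i}}$,
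$$A_H\cap\bigcap_{d\in H^k}C_{d+e}\ \sub\ \bigcap_{i=1}^r\big(A_{E+\spn{d_i}}\cap C_{d_i+e}\big)\ \sub\ \bigcap_{i=1}^rK_{L_i}=\emptyset.$$
By compactness again, the first intersection remains empty when $A_H$ is replaced by a suitable closed neighbourhood $Q\in N(H)$ of $A$. This proves the required equation for one $e\in\Ind_k(H)$. By (N3) it holds for all.
\end{proof}

\begin{prop}\label{separate}
Disjoint closed subsets $A,B\in N(E)$ of $X$ have disjoint open neighbourhoods in $N(E)$.
\end{prop}

\begin{proof}
We first find disjoint open neighbourhoods in $N(F,E)$, for some $F$. By normality, $A$ and $B$ have disjoint closed neighbourhoods. Hence $A_{E+\spn d}\cap B_{E+\spn d}=\emptyset$ for some $k\geq1$ and some $d\in\Ind_k(E)$. By (N3) this holds for all $d\in\Ind_k(E)$. Apply Lemma \ref{key} with $C_d=B_{E+\spn d}$, obtaining $H$ and $Q$, and fix $e\in\Ind_k(H)$. For $d\in H^k$ put $F_d=E+\spn{d+e}$. By compactness there are closed neighbourhoods $Q_d\in N(F_d)$ of $B$ such that $Q$ is disjoint from $Q'=\bigcap_{d\in H^k}Q_d$. As $H$ is finite, $Q'$ is a neighbourhood of $B$.

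Let $F=H+\spn e$ and $J=\bigcup_{d\in H^k}F_d$. Each $d+e$ is independent modulo $H$, so $F_d\cap H=E$, and therefore $J\cap H=E$. Now $Q\in N(F,H)$ and $Q'\in N(F,J)$. By (N6) they have disjoint supersets in $N(F,E)$. Intersecting these with $X$ and taking interiors, we obtain disjoint open sets $U\supseteq A$ and $V\supseteq B$ in $N(F,E)$.

It remains to remove the dependence on $F$. By normality, we may enlarge $F$ so that $F\neq E$, $A_F\sub U$ and $B_F\sub V$. Write $F=E+\spn{d_0}$ with $d_0\in\Ind_l(E)$. By (N5) there is a family $(U_d,V_d)_{d\in\Ind_l(E)}$ in $N(E)$ whose value at $d_0$ is $(U,V)$. By (N3), for every $d$ the sets $U_d,V_d$ are open and disjoint, with $A_{E+\spn d}\sub U_d$ and $B_{E+\spn d}\sub V_d$. Define
$$U_\infty=\bigcup_{F'\supseteq E}\ \bigcap_{d\in\Ind_l(F')}U_d,\qquad V_\infty=\bigcup_{F'\supseteq E}\ \bigcap_{d\in\Ind_l(F')}V_d,$$
where $F'$ ranges over finite subspaces. These sets belong to $N(E)$. They are disjoint, since any two of the sets $\Ind_l(F')$ meet.

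Apply Lemma \ref{key} again, now with $C_d=X\setminus U_d$. It gives a finite subspace $H_1\supseteq E$ and a neighbourhood $Q_1$ of $A$ such that
$$Q_1\sub\bigcup_{d\in H_1^l}U_{d+e'}\qquad\text{for every }e'\in\Ind_l(H_1).$$
Given $x\in Q_1$, take $F'\supseteq H_1$ with $x\in N(F')$, and take $e'\in\Ind_l(F')$. Then $x\in U_{d+e'}$ for some $d\in H_1^l$, and $d+e'\in\Ind_l(F')$. By (N3), $x\in U_{d'}$ for all $d'\in\Ind_l(F')$. So $Q_1\sub U_\infty$, and $U_\infty$ is a neighbourhood of $A$. Symmetrically, $V_\infty$ is a neighbourhood of $B$. Their interiors are as required.
\end{proof}

\begin{thm}\label{independence}
If ZF is consistent, then so is ZF together with the following statements: Urysohn's lemma and Tietze's theorem hold for all compact Hausdorff spaces; CMC fails; some compact regular locale is not completely regular.
\end{thm}

\begin{proof}
As usual, it suffices to verify these statements in $N$. Let $A,B$ be disjoint closed subsets of a compact Hausdorff space $X$ in $N$, and take $E$ such that all these data lie in $N(E)$. By Proposition \ref{separate}, there is an open $U\in N(E)$ with $A\sub U\prec X\setminus B$, and $\prec$ interpolates on $\Op(X)\cap N(E)$. Using choice in $M[G]$, construct a scale from $U$ to $X\setminus B$ with values in $N(E)$. By (N2) the scale belongs to $N(E)$, and so does the Urysohn function it determines.

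Next let $h:A\to[0,1]$ be continuous, and enlarge $E$ so that $h\in N(E)$. By what we have just shown, each approximation $g_n$ in the proof of Lemma \ref{tietze} can be found in $N(E)$. A sequence of them can be chosen in $M[G]$, and it belongs to $N$ by (N2). This replaces the only use of CMC in that proof, so Tietze's theorem holds for $X$.

Suppose that CMC holds in $N$, and apply it to the sets of $(n+1)$-element subsets of $W$. Taking unions gives a sequence of finite sets $Z_n\sub W$ with $|Z_n|>n$. The sequence, and hence each $Z_n$, lies in a single class $N(F)$. By (N3) with $k=1$, a finite subset of $W$ in $N(F)$ is contained in $F$. This is impossible for $n\geq|F|$. So CMC and DMC fail, and the last statement follows from Theorem \ref{main}.
\end{proof}

\section{Two open questions: constructive logic and compact spaces}\label{open}
Adding excluded middle to the constructive set theory CZF yields ZF. So Theorem \ref{main} also gives a lower bound for the setting of \cite{Cu}: any extension of CZF proving that compact regular locales are completely regular proves DMC once excluded middle is added. The arguments of Sections \ref{cmc} and \ref{dmc} use classical logic, however, and they do not give an intuitionistic equivalence. For spaces, Theorem \ref{independence} shows that the compact case of Urysohn's lemma is strictly weaker than DMC, but does not identify it.
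\medskip

\noindent\textbf{Open Problems:} Which choice principle is equivalent, over CZF or in topos logic, to the complete regularity of compact regular locales? Which is equivalent, over ZF, to the complete regularity of compact Hausdorff spaces?

\section{Appendix: the symmetric model}
We prove Lemma \ref{model}, using the standard theory of symmetric extensions \cite[Chapter 5]{Je}.

In $M$, let $W_0$ be a vector space of countably infinite dimension over the two-element field, and let $\Lambda=W_0\times\omega_1$. Force with the countable partial functions $\Lambda\times\omega_1\to2$, and let $G$ be generic. The \emph{indices} of a condition are the elements of $\Lambda$ occurring in its domain. Let $\dot x_\lambda$ be the canonical name for the generic subset of $\omega_1$ with index $\lambda$, and let $\dot a_w$ be the canonical name for $a_w=\{x_{(w,\alpha)}:\alpha<\omega_1\}$. For a tuple $d$, let $\dot a_d$ name the corresponding tuple.

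Let $\Gp\in M$ be the group of permutations $\pi$ of $\Lambda$ for which there is a linear automorphism $\bar\pi$ of $W_0$ such that $\pi$ maps each fibre $\{w\}\times\omega_1$ onto $\{\bar\pi w\}\times\omega_1$. It acts on conditions and on names, and $\pi\dot a_w=\dot a_{\bar\pi w}$. For a finite subspace $F$, a subset $I\sub F$, and $\delta<\omega_1$, put
$$\Gp(F,I,\delta)=\{\pi\in\Gp:\bar\pi\text{ is the identity on }F,\ \pi\text{ is the identity on }I\times\delta\}.$$
These groups form a base for a normal filter of subgroups. Let $N$ be the resulting symmetric extension, which is a model of ZF. Let $N(F,I)$ consist of the values of the hereditarily symmetric names fixed by $\Gp(F,I,\delta)$ for some $\delta$.

The sets $a_w$ are pairwise distinct. Let $W=\{a_w:w\in W_0\}$, with the addition transported from $W_0$. This vector space has a name fixed by $\Gp$. Its vectors and finite subspaces are indexed by those of $W_0$, and we use the same letters for both, although the map $w\mapsto a_w$ is not in $N$. Property (N1) follows from the definitions and the symmetry lemma.

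We shall need the usual restriction principle:
\medskip

\noindent$(*)$ If $p$ forces a statement about names fixed by $\Gp(F,I,\delta)$, then so does the restriction $p'$ of $p$ to the indices in $I\times\delta$.
\medskip

\noindent Indeed, let $q$ extend $p'$. The fibres are uncountable, so some $\pi\in\Gp(F,I,\delta)$ with $\bar\pi=\mathrm{id}$ moves the indices of $p$ outside $I\times\delta$ away from the indices of $q$. Then $\pi p$ is compatible with $q$ and forces the same statement. So no extension of $p'$ forces its negation.

\begin{proof}[Proof of (N2)]
In $M[G]$, choose for the $n$th term a hereditarily symmetric name $\tau_n$ and an ordinal $\delta_n<\omega_1$ such that $\Gp(F,F,\delta_n)$ fixes $\tau_n$. The forcing is countably closed, so the sequence $(\tau_n,\delta_n)_n$ lies in $M$. The canonical name for the sequence of values is fixed by $\Gp(F,F,\sup_n\delta_n)$.
\end{proof}

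\begin{proof}[Proof of (N3)]
Let $\dot R$ be fixed by $\Gp(F,F,\delta)$, and suppose that $p\in G$ forces $\dot a_d\in\dot R$, where $d\in\Ind_k(F)$. Both names are fixed by $\Gp(F+\spn d,F,\delta)$. By $(*)$, we may assume that all indices of $p$ lie in $F\times\delta$. Given $d'\in\Ind_k(F)$, take a linear automorphism $g$ that is the identity on $F$ and sends $d$ to $d'$. The permutation $(w,\alpha)\mapsto(gw,\alpha)$ fixes $p$ and $\dot R$. So $p$ forces $\dot a_{d'}\in\dot R$.
\end{proof}

\begin{proof}[Proof of (N4)]
For an ordinal $\theta$, consider the pairs $(F,\tau)$ in which $\tau$ is a hereditarily symmetric name of rank less than $\theta$, fixed by some $\Gp(F,F,\delta)$. This set is invariant under $(F,\tau)\mapsto(\bar\pi F,\pi\tau)$ for $\pi\in\Gp$. So the corresponding set of pairs $(\{a_w:w\in F\},\tau^G)$ has a hereditarily symmetric name fixed by $\Gp$. For sufficiently large $\theta$, its restriction to second coordinates in $Z$ is the relation $x\in Z\cap N(F)$. Now apply (N1).
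\end{proof}

\begin{proof}[Proof of (N5)]
Let $\tau$ be a hereditarily symmetric name for $x$ fixed by $\Gp(E+\spn d,E,\delta)$. Let $h$ be the set of pairs $(a_{\bar\pi d},(\pi\tau)^G)$ with $\pi\in\Gp(E,E,\delta)$. Its canonical name is fixed by $\Gp(E,E,\delta)$, and its domain is $\Ind_k(E)$. If $\pi,\rho\in\Gp(E,E,\delta)$ and $\bar\pi d=\bar\rho d$, then $\rho^{-1}\pi$ fixes $\tau$, so $\pi\tau=\rho\tau$. Thus $h$ is a function, and $h(d)=x$.
\end{proof}

\begin{proof}[Proof of (N6)]
Take hereditarily symmetric names $\dot Y$ and $\dot Z$ fixed by $\Gp(F,I,\delta)$ and $\Gp(F,J,\delta)$ respectively. Take $p\in G$ forcing that they are disjoint. By $(*)$, we may assume that $p=p_I\cup p_J$, where $p_I$ and $p_J$ are the restrictions of $p$ to the indices in $I\times\delta$ and $J\times\delta$. Let $\Gamma=\Gp(F,I\cap J,\delta)$, and put
\begin{align*}
Y'&=\bigcup\{(\pi\dot Y)^G:\pi\in\Gamma,\ \pi p_I\in G\},\\
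Z'&=\bigcup\{(\rho\dot Z)^G:\rho\in\Gamma,\ \rho p_J\in G\}.
\end{align*}
Then $Y\sub Y'$ and $Z\sub Z'$. The name $\{(\pi\dot Y,\pi p_I):\pi\in\Gamma\}$ is hereditarily symmetric and fixed by $\Gamma$, so $Y'\in N(F,I\cap J)$. The same holds for $Z'$.

Let $\pi,\rho\in\Gamma$ with $\pi p_I,\rho p_J\in G$. Both permutations preserve each fibre over $F$. Let $\sigma\in\Gp$ agree with $\pi$ on $I\times\omega_1$, with $\rho$ on $(J\setminus I)\times\omega_1$, and with the identity elsewhere. Since $\pi$ and $\rho$ are the identity on $(I\cap J)\times\delta$, the permutation $\sigma$ agrees with $\rho$ on all of $J\times\delta$. Hence $\sigma\dot Y=\pi\dot Y$, $\sigma\dot Z=\rho\dot Z$, and $\sigma p=\pi p_I\cup\rho p_J\in G$. By the symmetry lemma, $\sigma p$ forces $\pi\dot Y\cap\rho\dot Z=\emptyset$. Therefore $Y'\cap Z'=\emptyset$.
\end{proof}

\end{document}
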